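\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\title{Products of pseudomeromorphic currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PM}{\mathcal{PM}}
\newcommand{\Ok}{\mathcal{O}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\w}{\wedge}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Andersson and Wulcan proved that almost semi-meromorphic currents act by
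multiplication on the sheaf $\PM_X$ of pseudomeromorphic currents on a reduced
analytic space $X$. We prove that every pseudomeromorphic current does, and that
the currents with the standard extension property form an algebra. On an
arbitrary complex manifold we construct a local, bilinear, graded commutative
product on all of $\PM_X$ that obeys the Leibniz rule for $\partial$ and $\dbar$.
No such product can be associative, but ours is associative up to a coherent
system of local homotopies.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a reduced analytic space of pure dimension $n\ge1$. Residue calculus
on $X$ starts from the principal value current $[1/f]$ of a holomorphic function,
due to Herrera and Lieberman, \cite{HL}, and from the products
\begin{equation}\label{ch}
\dbar[1/f_1]\w\cdots\w\dbar[1/f_m]
\end{equation}
of Coleff and Herrera, \cite{CH}. These currents, as well as smooth forms and
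currents of integration, are sections of the sheaf $\PM_X$ of
\emph{pseudomeromorphic currents}, \cite{AW1,AS}. A pseudomeromorphic current
$\mu$ has a restriction $\1_V\mu$ to each analytic set $V$.

A current is \emph{almost semi-meromorphic}, $a\in ASM(X)$, if it is the direct
image under a modification of a smooth form divided by a holomorphic section of a
line bundle. Let $ZSS(a)$ denote the smallest analytic set outside which $a$ is
smooth. The main theorem of Andersson and Wulcan in \cite{AW2} says that if
$a\in ASM(X)$ and $\mu\in\PM(X)$, then there is a unique $T\in\PM(X)$ such that
\begin{equation}\label{ext}
T=a\w\mu\ \text{ in } X\setminus ZSS(a),\qquad \1_{ZSS(a)}T=0.
\end{equation}
Its proof depends on writing $a$ as a quotient. Already $|z|$ in $\C$ is
pseudomeromorphic and has no such representation. The question whether general
pseudomeromorphic currents can be multiplied in a sensible way is left open in the
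introduction of \cite{AW2}.

\smallskip
Our first aim is to remove the hypothesis on $a$. Theorem~\ref{main} states that
\emph{\eqref{ext} has a unique solution for all $a,\mu\in\PM(X)$}. The class of
admissible forms on the complement of an analytic set cannot be enlarged further,
as one sees by taking $\mu=1$. It also follows that the sheaf $\W_X$ of currents
with the standard extension property is, in a canonical way, an associative and
graded commutative algebra, Theorem~\ref{algebra}.

The operation \eqref{ext} is not additive in $a$, and it ignores the part of $a$
that lives on $ZSS(a)$. Our second aim is a product without these defects.
In Theorem~\ref{product} we obtain, \emph{on every complex manifold, a bilinear
sheaf mapping
\begin{equation}\label{prod}
\PM_X\times\PM_X\to\PM_X
\end{equation}
that satisfies the Leibniz rule for $\partial$ and $\dbar$ and is the usual product
wherever one factor is smooth}. One would like \eqref{prod} to make $\PM_X$ a
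commutative differential algebra. Associativity is ruled out by a classical
observation of Schwartz, but the statement is true up to homotopy: by
Theorem~\ref{infty}, \emph{the symmetrized product is part of a $C_\infty$-algebra
structure on the sheaf $\PM_X$}. The product depends on the choice of a kernel on
$X\times X$. In Section~\ref{sharp} we show that some choice is unavoidable, and
that the Leibniz rule cannot be achieved on all singular spaces. For complete
intersections the choice is immaterial and we recover \eqref{ch}.

\smallskip
To our knowledge, earlier products require at least one factor to be of a special
kind. Besides \cite{AW2}, there is the product of two particular subsheaves of
$\W_X$ in \cite{RSW}, and the intersection product of generalized cycles in
\cite{AESWY}. Closest to this paper is the work of Samuelsson Kalm, \cite{SK}, who
uses residues along a graph to pull back currents that are locally sums of direct
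images of test forms. Those currents have order zero, so they do not include, e.g.,
$[1/z^2]$ or $\dbar[1/z^2]$. Like \cite{AESWY,SK} we use the classical reduction to
the diagonal. We apply the theorem in \cite{AW2} to one single kernel of
Bochner--Martinelli type, acting on $a\otimes\mu$, so that the nature of the
singularities of $a$ plays no role.

Section~\ref{pm} collects the known facts that we need. The kernels and their
residues are studied in Section~\ref{diag}, and the products are defined in
Section~\ref{action}. Associativity is the subject of Section~\ref{homotopy}.

\section{Pseudomeromorphic currents}\label{pm}

All spaces are reduced, second countable and of pure dimension, and all manifolds
are complex. We write $|\cdot|$ for total degree and
$[A,B]=AB-(-1)^{|A||B|}BA$. The usual sign rule is understood when graded objects
are permuted. Pullbacks of smooth forms under projections are not indicated.

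\subsection{Basic calculus}\label{basic}
The facts in this subsection can be found in \cite[Sections~2 and~3]{AW2}. An
\emph{elementary current} in an open set $\U\subset\C^N$ is a current
$\tau=\tau'\w\xi$, where $\xi$ is a test form and
\begin{equation}\label{elem}
\tau'=\Big[\frac1{t_1^{m_1}}\Big]\cdots\Big[\frac1{t_j^{m_j}}\Big]\,
\dbar\Big[\frac1{t_{j+1}^{m_{j+1}}}\Big]\w\cdots\w
\dbar\Big[\frac1{t_{j+\ell}^{m_{j+\ell}}}\Big].
\end{equation}
Its \emph{elementary support} is $\Lambda=\U\cap\{t_{j+1}=\cdots=t_{j+\ell}=0\}$.
A current on a manifold is pseudomeromorphic if it is a locally finite sum of
currents $f_*\tau$, with $f$ holomorphic and $\tau$ elementary; one can take each
$\Lambda$ connected. If $X$ is singular and $\pi\colon X'\to X$ is a smooth
modification, then $\PM(X)=\pi_*\PM(X')$.

Pseudomeromorphicity is preserved by $\partial$, $\dbar$, multiplication by smooth
forms, and tensor products. It is also preserved by $f_*$ if $f$ is a holomorphic
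mapping to a manifold that is proper on the support of the current.

Fix a smooth function $\chi$ on $\mathbb R$ that is $0$ near $0$ and $1$ near
$\infty$. If $V$ is the zero set of a holomorphic tuple $h$, then
\begin{equation}\label{restr}
\1_{X\setminus V}\mu=\lim_{\epsilon\to0}\chi(|h|^2/\epsilon)\mu,\qquad
\1_V\mu=\mu-\1_{X\setminus V}\mu
\end{equation}
are pseudomeromorphic and depend only on $V$ and $\mu$. The current $\1_V\mu$ has
support in $V$, and equals $\mu$ if $\mu$ has. The operator $\1_V$ commutes with
$\partial$ and with smooth forms, $\1_V\1_W=\1_{V\cap W}$, and
$\1_Vf_*=f_*\1_{f^{-1}V}$. Finally we have the \emph{dimension principle}: a
pseudomeromorphic $(*,q)$-current with support in an analytic set of codimension
greater than $q$ is zero.

\subsection{The sheaf $\W_X$}
A pseudomeromorphic current $\mu$ has the \emph{standard extension property},
$\mu\in\W_X$, if $\1_V\mu=0$ for every analytic set $V$ of positive codimension in
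an open subset of $X$. An elementary current has the corresponding property
relative to $\Lambda$, that is, $\1_V\tau=0$ if $V\cap\Lambda$ has positive
codimension in $\Lambda$, \cite[Example~3.6]{AW2}.

Let us call a closed subset of an $n$-dimensional manifold \emph{small} if it is
locally contained in a finite union of sets $f(C)$, where $f$ is a holomorphic
mapping from a manifold, $C$ is compact, and $f$ has rank less than $n$ on $C$. A
closed subset of $X$ is small if its intersection with $X_{reg}$ is. We use two
results from \cite[Section~3]{AW3}: \emph{the singular support of a
pseudomeromorphic current is small}, and \emph{a section of $\W_X$ with small
support is zero}. They are stated there for manifolds. The singular case follows
since $\1_{X_{sing}}$ annihilates $\W_X$.

\begin{lma}\label{split}
Each $\mu\in\PM(X)$ is uniquely the sum of a current $\mu^\circ\in\W(X)$ and a
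current with small support.
\end{lma}

\begin{proof}
Uniqueness is clear from what was just said. A resolution that is biholomorphic
over $X_{reg}$ takes $\W$ to $\W$ and small sets to small sets, so we may assume
that $X$ is smooth. Consider a term $f_*\tau$ of $\mu$, with $\Lambda$ connected.
If $f|_\Lambda$ has rank less than $n$ everywhere, then $f_*\tau$ has small
support. Otherwise $f^{-1}V\cap\Lambda$ has positive codimension in $\Lambda$
whenever $V$ has positive codimension in an open subset of $X$. Then
$\1_Vf_*\tau=f_*\1_{f^{-1}V}\tau=0$, so $f_*\tau\in\W(X)$.
\end{proof}

\section{Residues along the diagonal}\label{diag}

In this section $X$ is a manifold. Let $\sigma\colon B\to X\times X$ be the blow-up
along the diagonal $\Delta$, let $E$ be the exceptional divisor, and let $s$ be the
canonical section of $\Ok(E)$. We give $\Ok(E)$ a Hermitian metric and put
$dd^c=\dbar\partial/2\pi i$.

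\subsection{Kernels}

\begin{df}\label{kernel}
A \emph{kernel} on $X$ is a smooth $(n,n-1)$-form $u$ in
$(X\times X)\setminus\Delta$ such that

\noindent(i) $\partial u=0$, and $\omega:=-\dbar u$ extends smoothly to $X\times X$;

\noindent(ii) there are smooth forms $\alpha$ and $\beta$ on $B$, of bidegrees
$(n-1,n-1)$ and $(n,n-1)$, such that $\alpha$ has integral $1$ over each fiber of
$E\to\Delta$ and
\begin{equation}\label{log}
\sigma^*u=\frac1{2\pi i}\,\partial\log|s|^2\w\alpha+\beta;
\end{equation}

\noindent(iii) $u$ is invariant under the interchange of the two factors.
\end{df}

Condition (ii) does not depend on the metric.

\begin{ex}\label{bm}
If $X\subset\C^n$ and $\eta=x-y$, then the Bochner--Martinelli form
$u=(2\pi i)^{-1}\partial\log|\eta|^2\w(dd^c\log|\eta|^2)^{n-1}$ is a kernel, with
$\omega=0$.
\end{ex}

\begin{prop}\label{exist}
Every complex manifold has a kernel.
\end{prop}

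The kernel will be $\partial$ of a Green form of logarithmic type for $\Delta$,
cf.\ \cite{GS} for projective $X$. Since we assume neither compactness nor a
K\"ahler metric, we give a proof. It rests on three known results.

\smallskip
\noindent(A) The top Chern form of a Hermitian holomorphic vector bundle with a
nowhere vanishing holomorphic section is $\partial\dbar$-exact, \cite{BC}.

\noindent(B) One has $\sigma_*\Omega^p_B=\Omega^p_{X\times X}$ and
$\sigma_*\Omega^p_E=\Omega^p_\Delta$, and the restriction
$R^q\sigma_*\Omega^p_B\to R^q\sigma_*\Omega^p_E$ is an isomorphism for $q\ge1$. This
local statement is \cite[Proposition~3.3]{GN}; for the analytic case see also
\cite[Section~5]{St1}.

\noindent(C) A morphism of bounded double complexes of vector spaces that induces
isomorphisms in $\partial$- and $\dbar$-cohomology also induces an isomorphism in
Bott--Chern cohomology
$(\ker\partial\cap\ker\dbar)/\operatorname{im}\partial\dbar$, \cite{St2}. No
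finiteness of dimensions is required.

\begin{proof}
Consider the restriction mapping
\[
\sigma_*\E_B^{p,\bullet}/\E_{X\times X}^{p,\bullet}\to
\sigma_*\E_E^{p,\bullet}/\E_\Delta^{p,\bullet}
\]
between bounded $\dbar$-complexes of fine sheaves on $X\times X$. By (B) both
complexes have zero cohomology sheaves in degree $0$. In degree $q\ge1$ their
cohomology sheaves are $R^q\sigma_*\Omega_B^p$ and $R^q\sigma_*\Omega_E^p$, so
the mapping is a quasi-isomorphism. Taking global sections we find that
\begin{equation}\label{quot}
\E(B)/\sigma^*\E(X\times X)\to\E(E)/\sigma^*\E(\Delta)
\end{equation}
is an isomorphism in $\dbar$-cohomology. By conjugation and (C) it is an
isomorphism in Bott--Chern cohomology.

Let $\theta$ be the first Chern form of $\Ok(-E)$, so that $\theta=dd^c\log|s|^2$
outside $E$. Let $N$ be the pullback to $X\times X$ of $TX$ from the first factor,
with a Hermitian metric and Chern forms $c_j$, and put
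\[
\alpha=\sum_{j=0}^{n-1}\sigma^*c_j\w\theta^{n-1-j}.
\]
This form is closed and has integral $1$ over the fibers of $E\to\Delta$. Moreover,
$\theta\w\alpha+\sigma^*c_n$ is the top Chern form of $\sigma^*N\otimes\Ok(-E)$.
Since $N|_\Delta$ is isomorphic to the normal bundle of $\Delta$, the line bundle
$\Ok(E)|_E$ is a subbundle of $\sigma^*N|_E$. By (A), the image of $\theta\w\alpha$
under \eqref{quot} is therefore $\partial\dbar$-exact. Hence there are smooth forms
$\psi$ on $B$ and $\omega$ on $X\times X$ such that
\[
\theta\w\alpha+dd^c\psi=-\sigma^*\omega.
\]
Now $\sigma^*u=(\partial\log|s|^2\w\alpha+\partial\psi)/2\pi i$ defines a form $u$
that satisfies (i) and (ii). These conditions are preserved by the interchange of
the factors and by taking averages, so we can achieve (iii) as well.
\end{proof}

\subsection{The operators $U$ and $\Phi$}
Fix a kernel $u$. A \emph{manifold over $X$} is a manifold $Z$ with a holomorphic
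mapping $g\colon Z\to X$. Let $\rho\colon X\times Z\to Z$ be the projection, let
$\iota(z)=(g(z),z)$, and let $\Gamma=\iota(Z)$. Denote by $u_g$ and $\omega_g$ the
pullbacks of $u$ and $\omega$ under $\id\times g$.

Near a point of $\Gamma$ we have coordinates $(\eta,z)$, where $\eta=x-g(z)$. They
show that $\id\times g$ lifts to a mapping from the blow-up along $\Gamma$ to $B$.
This lift is biholomorphic on the exceptional fibers, and the pullback of $s$ vanishes
to first order on the exceptional divisor. Thus $u_g$ too has the form \eqref{log}.
In particular it is locally integrable and almost semi-meromorphic, and the
Poincar\'e--Lelong formula on the blow-up gives
\begin{equation}\label{pl}
\dbar u_g=[\Gamma]-\omega_g .
\end{equation}
By \cite[Theorem~4.8]{AW2}, i.e., by \eqref{ext} for almost semi-meromorphic $a$, we
can define operators on $\PM_{X\times Z}$ by
\begin{equation}\label{U}
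U\nu=\lim_{\epsilon\to0}\chi(|\eta|^2/\epsilon)\,u_g\w\nu,\qquad
\Phi\nu=\omega_g\w\nu+[\dbar,U]\nu .
\end{equation}
They have bidegrees $(n,n-1)$ and $(n,n)$, and $\1_\Gamma U=0$. We use the same
letters for all $Z$. Additional factors in a product are regarded as part of $Z$.

\begin{lma}\label{phi}
(i) The operators $U$ and $\Phi$ commute, in the graded sense, with multiplication
by smooth forms and with tensoring by pseudomeromorphic currents on an additional
factor. They commute with $F_*$ if $F\colon X\times Z'\to X\times Z$ is holomorphic,
proper on the support of the current, and $(\id\times g)\circ F=\id\times g'$.

\noindent(ii) The current $\Phi\nu$ has support in $\Gamma\cap\supp\nu$, and
$[\partial,U]=[\partial,\Phi]=[\dbar,\Phi]=0$.

\noindent(iii) For every $\mu\in\PM(Z)$,
\begin{equation}\label{key}
\Phi(1\otimes\mu)=\iota_*\mu .
\end{equation}
\end{lma}

For $g=\id$ and the kernel in Example~\ref{bm}, \eqref{key} is a version of the
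Koppelman formula for pseudomeromorphic currents, cf.\ \cite{AS}.

\begin{proof}
For $U$, part (i) is immediate from the limit in \eqref{U}. It then follows for
$[\dbar,U]$, and hence for $\Phi$.

Outside $\Gamma$ the form $u_g$ is smooth, so there $\Phi\nu=0$ and
$[\partial,U]\nu=0$. Since $\1_\Gamma$ commutes with $\partial$ we also have
$\1_\Gamma[\partial,U]\nu=0$. Thus $[\partial,U]=0$. The remaining identities in
(ii) follow since $\partial\omega=\dbar\omega=0$.

If $\mu$ is smooth, then \eqref{key} follows from \eqref{pl}. For general $\mu$,
let $\xi$ be a test form with support in a coordinate patch $(\eta,z)$. In these
coordinates the blow-up is the product of $Z$ and the blow-up of $\C^n_\eta$ at the
origin. By \eqref{log}, the pullback of $u_g\w\xi$ is locally a smooth form divided
by a coordinate on the latter factor. By dominated convergence,
\[
\rho_*\big(\chi(|\eta|^2/\epsilon)\,u_g\w\xi\big)\to\rho_*(u_g\w\xi)
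\]
together with all derivatives, and the limit is a test form that depends
continuously on $\xi$. Hence $U(1\otimes\mu).\xi=\pm\mu.\rho_*(u_g\w\xi)$. It follows
that both sides of \eqref{key} extend to weakly continuous operators on the space of
all currents on $Z$. Since smooth forms are dense, \eqref{key} holds.
\end{proof}

\section{Action of $\PM(X)$ on $\PM_X$}\label{action}

\subsection{The product on a manifold}
Let $X$ be a manifold with a kernel, and take $Z=X$ and $g=\id$. For
pseudomeromorphic currents $a$ and $\mu$ we define
\begin{equation}\label{dot}
a\cdot\mu:=\rho_*\Phi(a\otimes\mu).
\end{equation}

\begin{thm}\label{product}
Let $X$ be a complex manifold. Formula \eqref{dot} defines a $\C$-bilinear sheaf
mapping $\PM_X^{p,q}\times\PM_X^{p',q'}\to\PM_X^{p+p',q+q'}$ such that

\noindent(i) $a\cdot\mu=a\w\mu$ in any open set where $a$ or $\mu$ is smooth;

\noindent(ii) $D(a\cdot\mu)=Da\cdot\mu+(-1)^{|a|}a\cdot D\mu$ for $D=\partial$ and
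$D=\dbar$;

\noindent(iii) $a\cdot(\mu\w\xi)=(a\cdot\mu)\w\xi$ for all smooth forms $\xi$.
\end{thm}

\begin{proof}
The current $\Phi(a\otimes\mu)$ is pseudomeromorphic and has support in $\Delta$, on
which $\rho$ is proper. Thus $a\cdot\mu$ is pseudomeromorphic, has the stated
bidegree, and depends locally on $a$ and $\mu$. Parts (ii) and (iii) follow from
Lemma~\ref{phi}~(ii) and (i). If $a$ is smooth, then \eqref{key} gives
$\Phi(a\otimes\mu)=(a\otimes1)\w\iota_*\mu=\iota_*(a\w\mu)$. Since $u$ is symmetric,
\eqref{key} also gives $\Phi(a\otimes1)=\iota_*a$ for every $a$. Thus $a\cdot1=a$,
and the case when $\mu$ is smooth follows from (iii).
\end{proof}

\begin{remark}
In the same way, $g^*a:=\rho_*\Phi(a\otimes1)$ extends the pullback under an
arbitrary holomorphic mapping $g\colon Z\to X$ from smooth forms to all of
$\PM(X)$, and it commutes with $\partial$ and $\dbar$. In contrast to the pullback
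on the smaller class in \cite{SK}, it cannot always commute with multiplication by
smooth forms: consider $z[1/z]=1$ and the inclusion of the origin in $\C$.
\end{remark}

\subsection{The action on a reduced space}
From now on we use the notation $ZSS(a)$ for any $a\in\PM(X)$. Here is our
extension of \cite[Theorem~4.8]{AW2}.

\begin{thm}\label{main}
Let $X$ be a reduced analytic space of pure dimension, and let $a,\mu\in\PM(X)$.

\noindent(i) There is a current in $\PM(X)$ that is equal to $a\w\mu$ in the largest
open set $\Omega$ where $a$ is smooth.

\noindent(ii) There is a unique $T\in\PM(X)$ such that $T=a\w\mu$ in
$X\setminus ZSS(a)$ and $\1_{ZSS(a)}T=0$.
\end{thm}

The set $X\setminus\Omega$ is always small, but it need not be contained in a proper
analytic subset, see \cite[Section~3]{AW3}. This is why we state (i) separately. We
denote the current $T$ in (ii) by $a\w\mu$.

\begin{proof}
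Let $\pi\colon X'\to X$ be a resolution that is biholomorphic over $X_{reg}$, and let
$D=\pi^{-1}X_{sing}$. Choose $a'',\mu'\in\PM(X')$ with $\pi_*a''=a$ and
$\pi_*\mu'=\mu$, and put $a'=\1_{X'\setminus D}a''$. In $\pi^{-1}\Omega$ the currents
$a'$ and $\pi^*a$ agree outside $D$, and both are annihilated by $\1_D$. Hence they
agree in all of $\pi^{-1}\Omega$. Choose a kernel on $X'$ and let
\[
T_0=\pi_*(a'\cdot\mu')\in\PM(X).
\]
By Theorem~\ref{product}~(i), $T_0=\pi_*(\pi^*a\w\mu')=a\w\mu$ in $\Omega$. This
proves (i), and $T=\1_{X\setminus ZSS(a)}T_0$ has the properties in (ii). The
difference of two such currents has support in $ZSS(a)$ and is annihilated by
$\1_{ZSS(a)}$, so it is zero.
\end{proof}

\begin{remark}
Proposition~\ref{exist} is not needed for Theorem~\ref{main}. One can form
$a'\cdot\mu'$ in coordinate charts, using Example~\ref{bm}, and add the results with
a partition of unity.
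\end{remark}

We can now say exactly which forms act on $\PM_X$ by principal values.

\begin{cor}
Let $V$ be the zero set of a holomorphic tuple $h$, and let $a$ be a smooth form in
$X\setminus V$. The limit
\[
\lim_{\epsilon\to0}\chi(|h|^2/\epsilon)\,a\w\mu
\]
exists and is pseudomeromorphic for every $\mu\in\PM(X)$ if and only if $a$ has a
pseudomeromorphic extension to $X$. In that case the residue
$\lim_{\epsilon\to0}\dbar\chi(|h|^2/\epsilon)\w a\w\mu$ also exists and is
pseudomeromorphic.
\end{cor}

\begin{proof}
For the necessity take $\mu=1$. Conversely, apply Theorem~\ref{main} to an extension
of $a$. By \eqref{restr} the limit is $\1_{X\setminus V}T_0$. The last statement
follows from the Leibniz rule and the first statement, applied to the pairs $(a,\mu)$,
$(\dbar a,\mu)$ and $(a,\dbar\mu)$.
\end{proof}

The rules
\[
\1_W(a\w\mu)=a\w\1_W\mu,\qquad
a_1\w(a_2\w\mu)=(-1)^{|a_1||a_2|}a_2\w(a_1\w\mu)
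\]
from \cite{AW2} remain valid for all pseudomeromorphic $a,a_1,a_2$. Indeed, let $V$
be $ZSS(a)$ in the first case and $ZSS(a_1)\cup ZSS(a_2)$ in the second. Then the
two sides agree outside $V$ and are annihilated by $\1_V$. On a manifold the two
products are related by $a\w\mu=\1_{X\setminus ZSS(a)}(a\cdot\mu)$.

\begin{ex}
Let $r=j/\ell>0$ be rational but not an integer. The direct image of $|t|^{2j}$ under
$t\mapsto t^\ell$ is $\ell|z|^{2r}$, so $|z|^{2r}$ is pseudomeromorphic in $\C$. It
is not almost semi-meromorphic, since $\C$ has no nontrivial smooth modifications
and $z^N|z|^{2r}$ is never smooth. More generally, Theorem~\ref{main} applies to the
fiber integrals of semi-meromorphic forms under any proper holomorphic mapping
between manifolds, and not only under modifications.
\end{ex}

\subsection{The algebra $\W_X$}
It is shown in \cite{AW2} that $ASM(X)$ is an algebra contained in $\W(X)$.

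\begin{thm}\label{algebra}
Let $X$ be a reduced analytic space of pure dimension. If $a,b\in\W(X)$, then there
is a unique current $ab\in\W(X)$ that is equal to $a\w b$ in the open set where both
$a$ and $b$ are smooth. With this product $\W_X$ is a sheaf of associative, graded
commutative $\E_X$-algebras, and $\partial$ is a derivation.
\end{thm}

\begin{proof}
Take $T_0$ as in Theorem~\ref{main}~(i), with $\mu=b$, and let $ab=T_0^\circ$, cf.\
Lemma~\ref{split}. Where $a$ and $b$ are smooth, so is $T_0$, and there
$T_0^\circ=T_0$ by the uniqueness in that lemma. Recall that $\W_X$ is closed under
$\partial$. The uniqueness of $ab$, and each of the asserted algebraic rules, is thus
an equality between two sections of $\W_X$. It holds outside the union of the
singular supports of the factors. This set is small, so the equality holds
everywhere.
\end{proof}

\subsection{Obstructions}\label{sharp}
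In the following examples a \emph{product} is any bilinear sheaf mapping \eqref{prod}
that respects bidegrees and is the usual product when one factor is smooth. Let
$\delta$ be the current of evaluation at the origin.

\begin{ex}\label{schwartz}
No product on $\PM_\C$ is associative, cf.\ \cite{Sch}, since
$([1/z]\cdot z)\cdot\delta=\delta$ and $[1/z]\cdot(z\cdot\delta)=0$. Nor is any
product $\E$-linear in both factors, since $z([1/z]\cdot\delta)$ would then be both
$\delta$ and $0$. In particular, Theorem~\ref{product}~(iii) is incompatible with
commutativity.
\end{ex}

\begin{ex}
No product on $\PM_\C$ is invariant under all local biholomorphisms. Otherwise let
$\nu=[1/z]\cdot\delta$. It has support at the origin, and its pullback under
$z\mapsto cz$ is $\nu/c$ for all $c\in\C^*$. Hence $\nu.\xi$ is a constant times
$(\partial\xi/\partial z)(0)$. The mapping $z\mapsto z/(1+z)$ therefore preserves
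both $\nu$ and $\delta$. But it pulls $[1/z]$ back to $[1/z]+1$, which gives the
contradiction $\nu=\nu+\delta$.
\end{ex}

\begin{ex}
On $X=\{zw=0\}\subset\C^2$ no product satisfies the Leibniz rule for $\dbar$. Let $a$
be $1$ on the $z$-axis and $0$ on the $w$-axis. Let $\mu_1$ and $\mu_2$ be the direct
images of $dz/z$ and $dw/w$ from the two axes. Then $\dbar a=0$ and
$\dbar\mu_1=\dbar\mu_2=2\pi i\delta$. The $(1,0)$-current $a\cdot(\mu_1-\mu_2)$ is
equal to $\mu_1$ outside the origin, and hence everywhere by the dimension principle.
It is not $\dbar$-closed although both factors are.
\end{ex}

\section{Associativity up to homotopy}\label{homotopy}

Let $X$ again be a manifold with a fixed kernel. Recall that a
\emph{$C_\infty$-structure} on a complex with differential $m_1$ consists of
$k$-linear operations $m_k$ of degree $2-k$, $k\ge2$, that vanish on all nontrivial
signed shuffle products and satisfy
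\begin{equation}\label{stasheff}
\sum_{i+j+\ell=k}(-1)^{i+j\ell}\,
m_{i+1+\ell}\circ(\id^{\otimes i}\otimes m_j\otimes\id^{\otimes\ell})=0,
\end{equation}
see \cite[Section~13.1]{LV}. Thus $m_2$ is graded commutative and obeys the Leibniz
rule, $m_3$ is a homotopy between the two ways of multiplying three elements, and so
on.

\begin{thm}\label{infty}
On every complex manifold $X$ there are $k$-linear sheaf mappings
$m_k\colon\PM_X\times\cdots\times\PM_X\to\PM_X$ of bidegree $(0,2-k)$, $k\ge2$, with
\[
m_2(a,\mu)=\tfrac12\big(a\cdot\mu+(-1)^{|a||\mu|}\mu\cdot a\big),
\]
that form a $C_\infty$-structure both for $m_1=\dbar$ and for $m_1=d$. If $k\ge3$,
then $m_k$ vanishes in any open set where all but at most one of its arguments are
smooth.
\end{thm}

By Example~\ref{schwartz}, $m_3$ cannot be dispensed with. For the proof we show
that a suitable complex of operations is acyclic. The operations are modeled on the
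operational classes of Fulton and MacPherson, \cite[Chapter~17]{F}. The idea of
deriving coherent homotopies for intersection products from acyclicity near the
diagonals is familiar in topology, see \cite{Su,Wi}. Here the operations must be
supported exactly on the diagonals, and acyclicity will come from the dimension
principle.

\subsection{Multipliers}

\begin{df}
Let $Y$ be a manifold. A \emph{$k$-multiplier $K$ with parameter space $Y$} assigns
to all manifolds $Z_1,\dots,Z_k$ over $X$ a $k$-linear mapping
\[
K\colon\PM(Z_1)\times\cdots\times\PM(Z_k)\to\PM(Y\times Z_1\times\cdots\times Z_k)
\]
of a fixed bidegree. The following is required of each variable, when it is moved to
the last position and the others are kept fixed.

\noindent(a) $K(\mu\w\xi)=K(\mu)\w\xi$ if $\xi$ is a smooth form on $Z$.

\noindent(b) $K(f_*\mu)=(\id\times f)_*K(\mu)$ if $f\colon Z'\to Z$ is holomorphic,
$g\circ f=g'$, and $f$ is proper on $\supp\mu$.

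\noindent(c) $K(\mu\otimes\nu)=K(\mu)\otimes\nu$ if $\nu$ is pseudomeromorphic on a
manifold $W$, and $Z\times W$ is mapped to $X$ via $Z$.
\end{df}

By (a), $K(\mu)$ vanishes over any open set where $\mu$ does, so (b) makes sense. By
(a), and (b) for open inclusions, $K$ commutes with restrictions to open sets. If
$\dbar$ acts on the arguments as a derivation, then $\dbar K:=[\dbar,K]$ is again a
multiplier, and so is $\partial K:=[\partial,K]$. We say that $K$ has \emph{support
in} a closed set $A\subset Y\times X^k$ if all its values have support in the inverse
image of $A$. Taking all $Z_j$ equal to $X$ we get the current
\[
eK:=K(1,\dots,1)\in\PM(Y\times X^k).
\]
Clearly $e$ commutes with $\partial$ and $\dbar$. The next lemma says that every
pseudomeromorphic current comes from a multiplier, which is unique up to homotopy.

\begin{lma}\label{retract}
There is a linear mapping $S$ from $\PM(Y\times X^k)$ to $k$-multipliers, and a linear
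operator $H$ on $k$-multipliers, of bidegrees $(0,0)$ and $(0,-1)$, such that neither
of them increases supports, $S$ commutes with $\partial$ and $\dbar$, and
\begin{equation}\label{hom}
eS=\id,\qquad \dbar H+H\dbar=Se-\id,\qquad \partial H+H\partial=0.
\end{equation}
\end{lma}

\begin{proof}
First let $k=1$. Given $Z$ over $X$, we consider $X\times Z$ as a manifold over $X$
by means of the \emph{first} projection. Then $\iota\colon Z\to X\times Z$ is a mapping
as in (b). For $a\in\PM(Y\times X)$ and $\mu\in\PM(Z)$ put
\[
(Sa)(\mu)=\rho_*\Phi(a\otimes\mu),\qquad
(HK)(\mu)=\rho_*[U,K](1\otimes\mu),
\]
where now $\rho\colon Y\times X\times Z\to Y\times Z$. Outside $\Gamma$ the operator
$U$ is multiplication by a smooth form, which commutes with $K$ by (a). Hence
$[U,K](1\otimes\mu)$, like $\Phi(a\otimes\mu)$, has support in $Y\times\Gamma$. Thus
the direct images are defined, and supports are not increased. Properties (a)--(c)
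for $Sa$ and $HK$ follow from Lemma~\ref{phi}~(i) and the same properties of $K$; for
(b) one uses the mapping $\id\times f\colon X\times Z'\to X\times Z$.

By Lemma~\ref{phi}~(ii), $S$ commutes with $\partial$ and $\dbar$. By \eqref{key} and
the symmetry of $u$, the current $\Phi(a\otimes1)$ is the direct image of $a$ under
$(y,x)\mapsto(y,x,x)$. Hence $eS=\id$. Since $K$ commutes with $\omega_g$, the Jacobi
identity gives
\[
[\dbar,[U,K]]+[U,\dbar K]=[\Phi,K],\qquad
[\partial,[U,K]]+[U,\partial K]=0.
\]
The second equality proves the last part of \eqref{hom}. The first one proves the
middle part, because by (c)
\[
\rho_*\Phi K(1\otimes\mu)=\rho_*\Phi(eK\otimes\mu)=(SeK)(\mu),
\]
while by \eqref{key} and (b)
\[
\rho_*K\Phi(1\otimes\mu)=\rho_*K(\iota_*\mu)=\rho_*(\id\times\iota)_*K(\mu)=K(\mu).
\]

Now let $k>1$. If we fix the first $k-1$ arguments, we get a $1$-multiplier with
parameter space $Y\times Z_1\times\cdots\times Z_{k-1}$. By Lemma~\ref{phi}~(i), the
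operators $e$, $S$ and $H$ above commute, in the graded sense, with multiplication by
smooth forms, direct images and tensor products in the parameter space. Applying them
in the last variable therefore preserves (a)--(c) in the other variables. We get a
mapping $e_k$ from $k$-multipliers with parameter space $Y$ to $(k-1)$-multipliers
with parameter space $Y\times X$, and operators $S_k$ and $H_k$ for which \eqref{hom}
holds. By induction we have $e'$, $S'$ and $H'$ for the latter multipliers. Then
$e=e'e_k$, and we can take $S=S_kS'$ and $H=H_k+S_kH'e_k$.
\end{proof}

Before proving Theorem~\ref{infty} we use the lemma to compare \eqref{dot} with the
classical products. Notice that $(Sa)(\mu)=a\cdot\mu$ if $k=1$, $Y$ is a point, and
$Z=X$.

\begin{prop}\label{proper}
Let $K$ be a $\dbar$-closed $1$-multiplier of bidegree $(*,p)$, with $Y$ a point and
with support in $A\subset X$. Let $\mu\in\PM(X)$ be $\dbar$-closed of bidegree $(*,q)$.
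If $A\cap\supp\mu$ is contained in an analytic set of codimension at least $p+q$, then
$K(\mu)=K(1)\cdot\mu$.
\end{prop}

\begin{proof}
By \eqref{hom}, $K(1)\cdot\mu-K(\mu)=\dbar\big((HK)(\mu)\big)$. The current $(HK)(\mu)$
has bidegree $(*,p+q-1)$ and support in $A\cap\supp\mu$, so it vanishes by the
dimension principle.
\end{proof}

\begin{ex}
If $f$ is holomorphic on $X$, then
$\mu\mapsto\lim_{\epsilon\to0}\chi(|g^*f|^2/\epsilon)\mu/g^*f$ is a multiplier. Its
$\dbar$ is the operator $\mu\mapsto\dbar[1/f]\w\mu$ of \cite{AW1,AW2}, and \eqref{ch} is
obtained by composing such operators. If $f_1,\dots,f_m$ define a complete
intersection, Proposition~\ref{proper} therefore gives
\[
\Big(\dbar\frac1{f_1}\w\cdots\w\dbar\frac1{f_p}\Big)\cdot
\Big(\dbar\frac1{f_{p+1}}\w\cdots\w\dbar\frac1{f_m}\Big)
=\dbar\frac1{f_1}\w\cdots\w\dbar\frac1{f_m}.
\]
We can also let $K$ be $Sa$ formed with another kernel. It follows that the product of
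$\dbar$-closed currents of bidegrees $(*,p)$ and $(*,q)$ is independent of the kernel
if their supports meet within an analytic set of codimension at least $p+q$.
\end{ex}

\subsection{Operations supported on the diagonals}
Take $Y=X$, and let $\Delta_k\subset X\times X^k$ be the small diagonal, which has
codimension $nk$. For $r\ge1$ let $\Q_r(k)$ be the space of $k$-multipliers $K$ of
bidegree $(nk,nk-r)$, with support in $\Delta_k$, such that $\partial K=0$. Define
$\Q_0(k)$ in the same way, with the additional requirements that $\dbar K=0$ and
$eK=\lambda(K)[\Delta_k]$ for a constant $\lambda(K)$.

\begin{lma}\label{acyclic}
The sequence
\[
\cdots\xrightarrow{\ \dbar\ }\Q_2(k)\xrightarrow{\ \dbar\ }\Q_1(k)
\xrightarrow{\ \dbar\ }\Q_0(k)\xrightarrow{\ \lambda\ }\C\to0
\]
is exact. If $K\in\Q_r(k)$ and $r\ge1$, then $K(\mu_1,\dots,\mu_k)=0$ whenever the
$\mu_j$ are currents in an open subset of $X$ and all but at most one of them are
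smooth.
\end{lma}

\begin{proof}
We begin with the second statement. By (a), and after a permutation, we may assume that
$\mu_1=\cdots=\mu_{k-1}=1$. By locality, (a) and (b), we may then replace $\mu_k$ by a
current $\tau'$ as in \eqref{elem}, in an open subset of $\C^N$ over $X$. If $\tau'$
has $\ell$ residue factors, then $K(1,\dots,1,\tau')$ has bidegree $(nk,nk+\ell-r)$ and
support in
\[
\{(x_0,\dots,x_{k-1},t):\ x_0=\cdots=x_{k-1}=g(t),\ t\in\Lambda\}.
\]
This set has codimension $nk+\ell$, so the current is zero.

In particular $eK=0$ if $r\ge1$, and so the sequence is a complex. If $K\in\Q_r(k)$,
$r\ge0$, satisfies $\dbar K=0$ and $eK=0$, then by Lemma~\ref{retract} we have
$HK\in\Q_{r+1}(k)$ and $K=-\dbar HK$. Finally, $S[\Delta_k]$ is in $\Q_0(k)$ and
$\lambda(S[\Delta_k])=1$.
\end{proof}

The symmetric group acts on $\Q(k)=\oplus_r\Q_r(k)$ by permuting the variables. We now
define compositions. Let $K\in\Q(k)$ and $L\in\Q(\ell)$. The current
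$L(\nu_1,\dots,\nu_\ell)$ lives on $X\times W_1\times\cdots\times W_\ell$, which is a
manifold over $X$ by means of its first coordinate $x'$. We can thus insert it as the
$j$th argument of $K$. With the sign given by the sign rule, put
\[
(K\circ_jL)(\dots,\nu_1,\dots,\nu_\ell,\dots)
=\pm\kappa_*K\big(\dots,L(\nu_1,\dots,\nu_\ell),\dots\big),
\]
where $\kappa$ is the projection that forgets $x'$. On the support of the current on
the right, the images in $X$ of all the coordinates coincide. Hence $\kappa$ is proper
there, and $K\circ_jL$ has support in $\Delta_{k+\ell-1}$.

If $\mu_1,\dots,\mu_k$ are currents in an open subset of $X$, we let
$\bar K(\mu_1,\dots,\mu_k)$ be the direct image of $K(\mu_1,\dots,\mu_k)$ under the
projection to the parameter space. Since $K$ has support in $\Delta_k$, this defines a
$k$-linear sheaf mapping $\bar K$ on $\PM_X$. It has bidegree $(0,-r)$ if
$K\in\Q_r(k)$.

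\begin{lma}\label{operad}
With these compositions the complexes $\Q(k)$ form a differential graded operad, and
$\lambda(K\circ_jL)=\lambda(K)\lambda(L)$ in degree $0$. The mapping $K\mapsto\bar K$
respects compositions and permutations, and
$\overline{\dbar K}=[\dbar,\bar K]=[d,\bar K]$.
\end{lma}

\begin{proof}
Properties (a)--(c) for $K\circ_jL$ follow by applying them first to $L$ and then to
$K$. Since $\kappa_*$ has bidegree $(-n,-n)$ and commutes with $\partial$ and $\dbar$,
the indices $r$ add up, and $\partial$ and $\dbar$ are derivations with respect to
$\circ_j$. In degree $0$ we have $eL=\lambda(L)f_*1$, where $f\colon X\to X^{\ell+1}$ is
the diagonal embedding. By (b), therefore,
\[
e(K\circ_jL)=\lambda(L)\,\kappa_*(\id\times f)_*eK
=\lambda(K)\lambda(L)[\Delta_{k+\ell-1}].
\]

It remains to check the associativity of the compositions, as their compatibility with
permutations is clear. If $L$ and $M$ are inserted in different arguments of $K$, then
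both orders of composition give $\kappa_*\kappa'_*K(\dots,L(\cdots),\dots,M(\cdots),\dots)$.
If $M$ is inserted in $L$, then the two orders give
\[
\kappa'_*\kappa_*K\big(\dots,L(\dots,M(\cdots),\dots),\dots\big),\qquad
\kappa_*K\big(\dots,\kappa'_*L(\dots,M(\cdots),\dots),\dots\big),
\]
and these are equal by (b) for $\kappa'$. By (b) again, $\mu\mapsto\iota_*\mu$ is a
unit.

Since $\PM_X$ is fine, it is enough to check that
$\overline{K\circ_jL}=\bar K\circ_j\bar L$ on global sections. There it is (b) for the
first projection $X\times X^\ell\to X$. The last assertion holds since
$\partial K=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{infty}]
On $X\times Z_1\times Z_2$ let $\Phi_j$ be the operator \eqref{U} associated with the
mapping $Z_1\times Z_2\to Z_j\to X$, and put
\[
P(\mu_1,\mu_2)=\Phi_1\Phi_2(1\otimes\mu_1\otimes\mu_2).
\]
By Lemma~\ref{phi}, $P$ is a $2$-multiplier of bidegree $(2n,2n)$ with support in
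$\Delta_2$, and $\partial P=\dbar P=0$. Let $Z_1=Z_2=X$ and
$F(x_1,x_2)=(x_2,x_1,x_2)$. By \eqref{key}, Lemma~\ref{phi}~(i), and the symmetry of
$u$,
\[
P(a,\mu)=\Phi_1F_*(a\otimes\mu)=F_*\Phi(a\otimes\mu).
\]
Hence $eP=[\Delta_2]$ and $\bar P(a,\mu)=a\cdot\mu$. The symmetrization $P^s$ of $P$ is
thus an element of $\Q_0(2)$ with $\lambda(P^s)=1$, and it induces the operation $m_2$
in the theorem.

A $C_\infty$-structure is the same as an action of the differential graded operad
$C_\infty$, which has the following description, see \cite[Section~13.1]{LV}. As a
graded operad it is freely generated by representations $G_k$ of the symmetric groups,
$k\ge2$, where $G_k$ has homological degree $k-2$ and is spanned by the permutations of
the $k$th operation. The representation $G_2$ is trivial and one-dimensional. The
differential $b$ vanishes on $G_2$ and maps $G_k$ into the suboperad generated by
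$G_2,\dots,G_{k-1}$, and $bG_3$ is spanned by associators.

We construct a morphism $\varphi\colon C_\infty\to\Q$ by induction. Send the binary
generator to $P^s$. Let $k\ge3$, and assume that $\varphi$ is defined, with
$\dbar\varphi=\varphi b$, on the suboperad generated by $G_2,\dots,G_{k-1}$. If
$v\in G_k$, then $\varphi(bv)\in\Q_{k-3}(k)$ is $\dbar$-closed since $b^2=0$. If $k=3$,
then moreover $\lambda(\varphi(bv))=0$, because $\lambda$ is $1$ on each composition of
$P^s$ with itself. By Lemma~\ref{acyclic} there is a linear mapping
$\varphi\colon G_k\to\Q_{k-2}(k)$ such that $\dbar\varphi(v)=\varphi(bv)$. After
averaging over the symmetric group it is equivariant, and the induction step is
complete.

By Lemma~\ref{operad}, $v\mapsto\overline{\varphi(v)}$ is an action of $C_\infty$ by
sheaf mappings on $(\PM_X,\dbar)$ as well as on $(\PM_X,d)$. The operation $m_k$ comes
from $\Q_{k-2}(k)$. It therefore has bidegree $(0,2-k)$, and the last statement of the
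theorem follows from Lemma~\ref{acyclic}.
\end{proof}

\end{document}
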